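\documentclass[10pt]{article}
\usepackage[top=1in,bottom=1in,left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{$2$-adic valuations of binomial sums and the\\
multiplicative complexity of symmetric Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic multiplicative complexity of all elementary
symmetric Boolean functions. In $n$ variables and degree $k\ge2$ it is
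$(1-2^{-\lfloor\log_2k\rfloor})n+O(\min\{k,\sqrt{n\log n}\})$, uniformly
in $k$. We also find the exact value for all $n$ when $k\le7$, and for all
$k\ge n-\sqrt{n/3}$. The latter result rests on a new general inequality:
if $f$ can be computed with $t$ AND gates, then its translates span a space
of dimension at most $2^{t+1}$ over $\F_2$. The other lower bounds come from
$2$-adic valuations of alternating binomial sums. Finally, we show that the
multiplicative complexity of the majority of $n$ bits is exactly $n$ minus
the binary digit sum of $n$, which matches the lower bound of
Chistopolskaya and Podolskii.
\end{abstract}

\bigskip
\noindent{\bf 2020 Mathematics Subject Classification:}
{\it Primary}: 68Q06, 68Q17; {\it Secondary}: 11A63, 11B65, 94D10.
\par\noindent{\bf Keywords:} multiplicative complexity, elementary symmetric
functions, majority, $2$-adic valuations of binomial sums, binary digit
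sums, ranks of inclusion matrices.

\section{Introduction}

Suppose that we wish to add three bits $x_1,x_2,x_3$ using the operations of
the field $\F_2$. The last digit of the sum is $x_1\oplus x_2\oplus x_3$, and
the carry is $x_1x_2\oplus x_1x_3\oplus x_2x_3$. Although the carry is
written with three products, one product is enough, because it equals
\begin{equation}\label{carry}
(x_1\oplus x_2)(x_1\oplus x_3)\oplus x_1 .
\end{equation}
One product is also necessary, since the carry is not an affine function.
For sums of more bits, the least number of products is much harder to find.

Let $f:\F_2^n\to\F_2$. A \emph{circuit with $t$ AND gates} for $f$ is a
system of equations
\begin{equation}\label{circuit}
z_i=\ell_i\,\ell_i'\quad(i=1,\dots,t),\qquad f=\ell_0,
\end{equation}
where $\ell_i,\ell_i'$ are affine functions of $x,z_1,\dots,z_{i-1}$, and
$\ell_0$ is an affine function of $x,z_1,\dots,z_t$. The least possible $t$
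is the \emph{multiplicative complexity} $c(f)$. For a map with several output
bits one allows an affine function for each output. This quantity governs the
cost of cryptographic protocols in which additions are free, see for example
\cite{KS}.

Write $|x|$ for the number of ones in $x\in\F_2^n$, and $s(m)$ for the number
of ones in the binary expansion of an integer $m\ge0$. The function $f$ is
\emph{symmetric} if $f(x)$ depends only on $|x|$. The basic examples are the
\emph{elementary symmetric functions}
$$
\Sigma^n_k(x)=\bigoplus_{i_1<\dots<i_k}x_{i_1}\cdots x_{i_k}
=\binom{|x|}{k}\bmod 2,
$$
which form a basis of the space of symmetric functions. Two further families
are the \emph{threshold functions} $T^n_k$ and the \emph{counting functions}
$E^n_k$, the indicators of $|x|\ge k$ and of $|x|=k$, respectively. The
\emph{majority function} is $\MAJ_n=T^n_{\lceil n/2\rceil}$.

Schnorr \cite{Sch} showed that $c(f)\ge\deg f-1$, where the degree is taken
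over $\F_2$. Boyar, Peralta and Pochuev \cite{BPP} showed that
$c(f)\le n+O(\sqrt n)$ for symmetric $f$. The problem of determining the
complexity of the three families above was taken up by Boyar and Peralta in
\cite{BP}. They proved that computing all binary digits of $|x|$ takes
exactly $n-s(n)$ AND gates, and that every nonaffine symmetric function
needs at least $\lfloor n/2\rfloor$. They also found, for $n\ge5$, the values
\begin{equation}\label{known}
c(\Sigma^n_2)=\fl{\frac n2},\quad
c(\Sigma^n_3)=\left\lceil\frac n2\right\rceil,\quad
c(\Sigma^n_{n-1})=c(\Sigma^n_{n-2})=n-2,\quad
c(\Sigma^n_{n-3})=n-3.
\end{equation}
Brand\~ao, \c{C}al\i k, S\"onmez Turan and Peralta \cite{BCTP} gave improved
upper bounds for $n\le25$. They answered two questions from \cite{BP} by
showing that $c(\Sigma^8_4)=c(E^8_4)=6$. For general $k$, the lower bound
$\max\{k-1,\lfloor n/2\rfloor\}$ leaves a gap of a factor up to $2$. To our
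knowledge, even the asymptotic behavior of $c(\Sigma^n_4)$ has remained open.

Our first aim is to close this gap for every $k$. For $2\le k\le n$ we use
throughout the notation
\begin{equation}\label{notation}
K=\lfloor\log_2k\rfloor,\qquad Q=2^K,\qquad d=n-k=qQ+r,\quad 0\le r<Q,
\end{equation}
and we put
\begin{equation}\label{defU}
U(n,k):=k-1+\sum_{j=1}^K\fl{\frac{n-k}{2^j}}=n-1-q-s(r).
\end{equation}
We show that $c(\Sigma^n_k)\le U(n,k)$, and that this bound is always
asymptotically sharp:
\begin{equation}\label{asym}
c(\Sigma^n_k)=\Bigl(1-\frac1Q\Bigr)n+O\bigl(\min\{k,\sqrt{n\log n}\,\}\bigr),
\end{equation}
with an absolute implied constant, see \S3. With the error term $O(k)$, the
same formula holds for every symmetric function of degree $k$.

Our second aim is to obtain exact values. We prove that
\begin{equation}\label{exact}
c(\Sigma^n_k)=U(n,k)\qquad\text{if } r\le3\ \text{ or }\ n\ge3(n-k)^2,
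\end{equation}
see \S\S4,5. The first condition holds for all $n$ when $k\le7$, and it
covers all of (\ref{known}). For instance,
$c(\Sigma^n_4)=\lfloor n/2\rfloor+\lfloor n/4\rfloor$.

Chistopolskaya and Podolskii \cite{CP}, building on an argument of Saks and
Werman \cite{SW} and a lemma of Kulikov, bounded $c(f)$ from below in terms
of the power of $2$ in the denominators of the Fourier coefficients of $f$.
This bound is the starting point of \S\S2--4. They deduced from it that
$c(\MAJ_n)\ge n-s(n)$, while the upper bound of \cite{BP} is
$n-s(n)+O(\log n)$. We supply the matching circuit, so that
\begin{equation}\label{maj}
c(\MAJ_n)=n-s(n)\qquad\text{for all } n\ge1.
\end{equation}
The bound of \cite{CP} is not strong enough for (\ref{exact}). We sharpen it
by one for the cases $r=2,3$, and we replace it by a rank inequality when $k$
is close to $n$.

We do not obtain the exact value of $c(\Sigma^n_k)$ for every pair $(n,k)$,
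and the following question is left unanswered.

\begin{problem}
Is $c(\Sigma^n_k)=U(n,k)$ for all $2\le k\le n$?
\end{problem}

The paper is arranged as follows. In \S2 we relate $c(f)$ to the $2$-adic
valuations of certain alternating binomial sums, and we estimate these
valuations. In \S3 we prove (\ref{asym}). In \S4 we prove (\ref{exact}) for
$r\le3$, treat arbitrary symmetric functions of given degree, and find the
exact complexity of counting modulo a power of $2$. In \S5 we prove the rank
inequality and deduce the rest of (\ref{exact}). Threshold and counting
functions, and with them (\ref{maj}), are the subject of \S6.

\section{Preliminary results on the $2$-adic valuations of finite differences}

We denote by $\nu_2(m)$ the exponent of $2$ in the integer $m$, with
$\nu_2(0)=\infty$. For nonnegative integers we write $k\preceq w$ if every
binary digit of $k$ is at most the corresponding digit of $w$. The following
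facts are due to Legendre, Kummer and Lucas, see \cite{Gr}.

\begin{prop}\label{classical}
Let $m,a,b,k,w$ be nonnegative integers.
\begin{enumerate}
\item[\em(1)] $\nu_2(m!)=\sum_{j\ge1}\lfloor m/2^j\rfloor=m-s(m)$.
\item[\em(2)] $\nu_2\binom{a+b}{a}=s(a)+s(b)-s(a+b)$, which is the number of
carries in the binary addition of $a$ and $b$. If $a+b\ge1$, it is at most
$\log_2(a+b)$.
\item[\em(3)] $\binom wk$ is odd if and only if $k\preceq w$.
\end{enumerate}
\end{prop}

By (1), we have $\sum_{j=1}^K\lfloor d/2^j\rfloor=q(Q-1)+r-s(r)$. This
explains the second equality in (\ref{defU}).

The next proposition is the bound of \cite{CP} in the form in which we need
it. We include the short proof.

\begin{prop}\label{gran}
Suppose that $f$ agrees, on an affine subspace $A\subset\F_2^n$ of dimension
$m$, with a function that has a circuit with $t$ AND gates. Then
$$
\nu_2\Bigl(\sum_{x\in A}(-1)^{f(x)+x\cdot y}\Bigr)\ge m-t
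\qquad\text{for all } y\in\F_2^n .
$$
\end{prop}

\begin{proof}
We use induction on $t$. For $t=0$ the exponent is affine on $A$, and the sum
is $0$ or $\pm2^m$. Let $t\ge1$. The factor $\ell_1$ in (\ref{circuit}) is an
affine function of $x$ alone. Each of the sets $A\cap\{\ell_1=0\}$ and
$A\cap\{\ell_1=1\}$ is empty or is an affine subspace of dimension at least
$m-1$. On each of them $z_1$ is affine, so that $t-1$ gates suffice. Hence
both parts of the sum have valuation at least $(m-1)-(t-1)$.
\end{proof}

For a sequence $g=(g_w)$ of integers, let $\tau$ be the shift,
$(\tau g)_w=g_{w+1}$, and let $\Delta=\tau-1$. Thus
$$
\Delta^mg_h=\sum_{w=0}^m(-1)^{m-w}\binom mw g_{h+w}.
$$
If $f$ is symmetric, we write $f_w$ for its value on inputs with $|x|=w$,
regarded as the \emph{integer} $0$ or $1$.

\begin{lemma}\label{diffbound}
Let $f$ be a symmetric function of $n$ variables, and let $m\ge1$, $h\ge0$,
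$m+h\le n$. Then
\begin{equation}\label{lb1}
c(f)\ge m-1-\nu_2(\Delta^mf_h).
\end{equation}
If moreover $f$ is not affine and $m\le n-2$, then
\begin{equation}\label{lb2}
c(f)\ge m-\nu_2(\Delta^mf_h).
\end{equation}
\end{lemma}

\begin{proof}
Let $t=c(f)$ and $W(y)=\sum_{x\in\F_2^n}(-1)^{f(x)+x\cdot y}$. Put $j=n-m$,
fix $u\in\F_2^j$ with $|u|=h$, and let $\mathbf 1\in\F_2^m$ be the all-one
vector. Orthogonality of characters and the identity $(-1)^{f_w}=1-2f_w$ give
\begin{equation}\label{walsh}
\sum_{y\in\F_2^j}(-1)^{u\cdot y}\,W(\mathbf 1,y)
=2^j\sum_{x\in\F_2^m}(-1)^{f(x,u)+|x|}=\pm2^{j+1}\Delta^mf_h .
\end{equation}
By Proposition~\ref{gran}, every value of $W$ has valuation at least $n-t$.
Hence $j+1+\nu_2(\Delta^mf_h)\ge n-t$, which is (\ref{lb1}).

Now let $t\ge1$ and $j\ge2$. Consider
$$
P=\{v\in\F_2^n:\ \nu_2(W(y)-W(y\oplus v))\ge n-t+1
\text{ for all } y\in\F_2^n\}.
$$
This is a subgroup of $\F_2^n$, and it is invariant under permutations of
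the coordinates. In a circuit with $t$ gates, the linear parts of $\ell_1$
and $\ell_1'$ are nonzero and distinct. Indeed, otherwise $z_1$ would be
affine and a gate could be saved. So one of them is of the form $x\cdot v$
with $0<|v|<n$. On the hyperplane $x\cdot v=1$ the function $z_1$ is affine,
and
$$
W(y)-W(y\oplus v)=2\sum_{x\cdot v=1}(-1)^{f(x)+x\cdot y}.
$$
By Proposition~\ref{gran}, the right-hand side has valuation at least
$1+(n-1)-(t-1)$. Thus $v\in P$.

We now argue as one does for linear structures of symmetric functions
(cf.\ \cite{DW}). Interchange a zero and a one in $v$ and add the result
to $v$. This shows that $P$ contains a vector with exactly two ones, and
hence all such vectors. Choose one that is supported on the last $j$
coordinates. Translation by it groups the terms on the left of (\ref{walsh})
into pairs $\pm W'\pm W''$, where both $W'-W''$ and $2W''$ have valuation at
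least $n-t+1$. Therefore $j+1+\nu_2(\Delta^mf_h)\ge n-t+1$, which is
(\ref{lb2}).
\end{proof}

To apply the lemma we need \emph{upper} bounds for valuations of differences.
The divisibility of high differences of sequences with prime power period
was studied by Weisman \cite{Wei} and Wilson \cite{Wil06}. The following
statement is of the same kind. It gives the exact valuation along an
arithmetic progression of orders.

\begin{prop}\label{periodic}
Let $Q\ge2$ be a power of $2$ and let $Q\le k<2Q$. Let $(g_w)_{w\ge0}$ be an
integer sequence with period $2Q$, such that $\Delta^kg_w$ is odd for all
$w$. Then
$$
\nu_2(\Delta^{k+qQ}g_w)=q\qquad\text{for all } q,w\ge0 .
$$
\end{prop}

\begin{proof}
By Proposition~\ref{classical}(3), we have
$\Delta^Q=\tau^Q+1+2\theta(\tau)$, where $\theta$ is a polynomial with
integer coefficients. Setting $\tau=1$ shows that $\theta(1)=-1$.

Put $g^{\pm}=(1\pm\tau^Q)g$. Then $2g=g^++g^-$ and
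$\tau^Qg^\pm=\pm g^\pm$. Consequently,
\begin{align*}
\Delta^{k+qQ}g^-&=2^{q+1}\,\theta(\tau)^{q+1}\,\Delta^{k-Q}g^-,\\
\Delta^{k+qQ}g^+&=2^{q+1}\,(1+\theta(\tau))^{q+1}\,\Delta^{k-Q}g^+ .
\end{align*}
Both $g^+$ and $g^-$ are congruent to $\Delta^Qg$ modulo $2$. Hence all terms
of $\Delta^{k-Q}g^\pm$ are odd. If an integer polynomial in $\tau$ is applied
to a sequence of odd numbers, then every term of the result is congruent
modulo $2$ to the value of that polynomial at $1$. So the terms in the first
line have valuation exactly $q+1$, and those in the second line have
valuation at least $q+2$. Add the two lines and divide by $2$.
\end{proof}

\begin{corol}\label{degreek}
Let $f$ be a symmetric function of $n$ variables and of degree $k\ge2$. In
the notation \eqref{notation},
\begin{equation}\label{lb3}
c(f)\ge n-r-1-q=U(n,k)-(r-s(r)).
\end{equation}
If $r\ge2$, the inequality is strict.
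\end{corol}

\begin{proof}
We have $f_w\equiv\sum_{i=0}^k\alpha_i\binom wi\pmod 2$, with
$\alpha_i\in\{0,1\}$ and $\alpha_k=1$. Use this congruence to define
$f_w\in\{0,1\}$ for all $w\ge0$. By Proposition~\ref{classical}(3) the
sequence has period $2Q$. All terms of $\Delta^kf$ are odd, since
$\Delta\binom wi=\binom w{i-1}$. Now apply Proposition~\ref{periodic} and
Lemma~\ref{diffbound} with $m=k+qQ=n-r$ and $h=0$.
\end{proof}

The loss $r-s(r)$ in (\ref{lb3}) can be of order $n$ when $k$ is of order
$n$. In that range we use a second estimate, in which a single binomial
coefficient is isolated from the sum.

\begin{lemma}\label{jumps}
Let $g_0,\dots,g_N\in\{0,1\}$, and suppose that $g_{w+1}\ne g_w$ for exactly
$L\ge1$ values of $w$. Let $t$ be an integer such that
\begin{equation}\label{hyp}
\nu_2(\Delta^mg_h)\ge m-1-t\qquad(m\ge1,\ h\ge0,\ m+h\le N).
\end{equation}
Then $t\ge N-L\log_2(2N)$.
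\end{lemma}

\begin{proof}
Put $M=N-1$. For a polynomial $p$, define
$$
I(p)=\sum_{w=0}^M(-1)^w\binom Mw\,p(w)\,\Delta g_w .
$$
For $0\le i\le M$, the identity
$\binom Mw\binom wi=\binom Mi\binom{M-i}{w-i}$ gives
$$
I\Bigl(\binom wi\Bigr)=\pm\binom Mi\,\Delta^{N-i}g_i .
$$
By (\ref{hyp}), this number has valuation at least $N-i-1-t$.

Let $w_1,\dots,w_L$ be the points where $\Delta g_w\ne0$, and take
$p(w)=\prod_{l=2}^L(w-w_l)$. This polynomial is an integer combination of the
$\binom wi$ with $i\le L-1\le M$. Therefore $\nu_2(I(p))\ge N-L-t$. On the
other hand, only the term $w=w_1$ survives in $I(p)$, so that
$$
I(p)=\pm\binom M{w_1}\prod_{l=2}^L(w_1-w_l).
$$
Each of these $L$ factors has valuation at most $\log_2N$, the first one by
Proposition~\ref{classical}(2). Hence $N-L-t\le L\log_2N$.
\end{proof}

\section{Proof of the asymptotic formula for $c(\Sigma^n_k)$}

We now combine the estimates of \S2 with an explicit circuit. Our circuits
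use the counting method of Muller and Preparata \cite{MP}, as do those of
\cite{BP,BCTP}. As in \cite{BCTP}, gates are saved by not always reducing the
count to a single bit in each binary position.

The basic step is the following. Given $x\in\F_2^n$, $n\ge1$, replace three
of the bits by their sum in $\F_2$, set aside the carry (\ref{carry}), and
repeat as long as three bits are left. With $\lfloor(n-1)/2\rfloor$ AND gates
this produces a vector $z$ of $\lfloor(n-1)/2\rfloor$ carries and a vector
$y$ of remaining bits, such that
\begin{equation}\label{halve}
|x|=2|z|+|y|,\qquad
y=\begin{cases}(y_1)&\text{for $n$ odd,}\\
(y_1,y_2)&\text{for $n$ even.}\end{cases}
\end{equation}

\begin{theo}\label{main}
For $2\le k\le n$ we have
$$
U(n,k)-\min\bigl\{r-s(r),\ 3\sqrt{n\log_2(2n)}\,\bigr\}
\le c(\Sigma^n_k)\le U(n,k).
$$
In particular, \eqref{asym} holds.
\end{theo}

\begin{proof}
We begin with the upper bound. Put $U(n,1)=0$, which is the complexity of the
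linear function $\Sigma^n_1$. For $k\ge2$ let
$$
k'=\lfloor k/2\rfloor,\qquad d'=\lfloor d/2\rfloor,\qquad n'=k'+d'.
$$
By (\ref{defU}), the difference $U(n,k)-U(n',k')$ equals $k-k'+d'$. This is
$n'$ for even $k$, and $n'+1$ for odd $k$. By induction on $k$, it suffices
to compute $\Sigma^n_k$ with this number of gates and one copy of
$\Sigma^{n'}_{k'}$. We use (\ref{halve}) and
Proposition~\ref{classical}(3) in each of four cases.

\medskip\noindent
\textsc{Case 1}: $k$ and $d$ are even. Here $n=2n'$, and (\ref{halve}) takes
$n'-1$ gates. Since $\lfloor|x|/2\rfloor=|z|+y_1y_2$, we have
$\Sigma^n_k(x)=\Sigma^{n'}_{k'}(z,y_1y_2)$. The total is $n'$.

\medskip\noindent
\textsc{Case 2}: $k$ is even and $d$ is odd. Here $n=2n'+1$, and
(\ref{halve}) takes $n'$ gates. We have
$\Sigma^n_k(x)=\Sigma^{n'}_{k'}(z)$, and no further gate is needed.

\medskip\noindent
\textsc{Case 3}: $k$ is odd and $d$ is even. Again $n=2n'+1$. Now
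$\Sigma^n_k(x)=y_1\Sigma^{n'}_{k'}(z)$, and the total is $n'+1$.

\medskip\noindent
\textsc{Case 4}: $k$ and $d$ are odd. Here $n=2n'+2$, and (\ref{halve}) takes
$n'$ gates. The function vanishes unless $|y|=1$. Thus
$\Sigma^n_k(x)=(y_1\oplus y_2)\Sigma^{n'}_{k'}(z)$, and the total is $n'+1$.

\medskip
We turn to the lower bound. Let $f=\Sigma^n_k$ and $t=c(f)$.
Corollary~\ref{degreek} gives $t\ge U(n,k)-(r-s(r))$. Put
$\lambda=\sqrt{n\log_2(2n)}\ge2$. It remains to show that
$t\ge U(n,k)-3\lambda$. Let $B$ be the power of $2$ with
$\lambda/\sqrt2<B\le\sqrt2\,\lambda$. If $B>Q$, then $r<B<3\lambda$ and we
are done. So assume that $B\le Q$.

Write $k=k_1+k_0$, where $B\mid k_1$ and $0\le k_0<B$. Then $k_1\ge Q>0$.
For all $w\ge0$, let $f_w$ be the indicator of $k\preceq w$, and let $g_w$ be
the indicator of $k_1\preceq w$. Their generating functions are
$$
\sum_{w\ge0}f_wX^w=X^k\prod_{2^j\not\preceq k}(1+X^{2^j}),\qquad
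\sum_{w\ge0}g_wX^w=X^{k_1}\prod_{2^j\not\preceq k_1}(1+X^{2^j}).
$$
The second series is the first one multiplied by
$$
X^{-k_0}\prod_{2^j\preceq k_0}(1+X^{2^j})=\sum_{u\preceq k_0}X^{-u}.
$$
Comparing coefficients, we obtain an identity of integers,
\begin{equation}\label{filter}
g_w=\sum_{u\preceq k_0}f_{w+u}.
\end{equation}

Let $N=n-k_0$. If $m\ge1$ and $m+h\le N$, then by (\ref{filter}) the number
$\Delta^mg_h$ is a sum of numbers $\Delta^mf_{h+u}$ with $m+h+u\le n$. By
(\ref{lb1}), each of them has valuation at least $m-1-t$. So $g_0,\dots,g_N$
satisfies (\ref{hyp}). This sequence is not constant, because $g_0=0$,
$g_{k_1}=1$ and $k_1\le N$. Moreover, $g_{w+1}\ne g_w$ is possible only if
$B\mid w+1$. Hence Lemma~\ref{jumps} applies with $1\le L\le n/B$, and
$$
t\ge n-B-\frac nB\log_2(2n)=n-B-\frac{\lambda^2}{B}
\ge n-2\sqrt2\,\lambda\ge U(n,k)-3\lambda .
$$

Finally, we have
$$
U(n,k)-\Bigl(1-\frac1Q\Bigr)n=\frac{k+r}{Q}-1-s(r),
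$$
which lies between $-K$ and $2$. Since $r<k$ and $K\le\log_2k$, formula
(\ref{asym}) follows.
\end{proof}

\begin{rem}
Let $D_\oplus(f)$ be the least depth of a parity decision tree for a
nonconstant function $f$. It is shown in \cite{CP} that
$D_\oplus(f)\le c(f)+1$, and that all values of the transform $W$ have
valuation at least $n-(D_\oplus(f)-1)$. The lower bound in
Theorem~\ref{main} used the circuit only through this divisibility of $W$.
Hence the theorem also holds for $D_\oplus(\Sigma^n_k)-1$ in place of
$c(\Sigma^n_k)$.
\end{rem}

\section{Additional results on symmetric functions of given degree}

In this section we draw further consequences from Corollary~\ref{degreek}.
For fixed $k$, its lower bound meets the upper bound $U(n,k)$ periodically as
$n$ increases.

\begin{theo}\label{smallr}
Let $2\le k\le n$. If the remainder $r$ of $n-k$ modulo
$2^{\lfloor\log_2k\rfloor}$ is at most $3$, then $c(\Sigma^n_k)=U(n,k)$.
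\end{theo}

\begin{proof}
The upper bound is part of Theorem~\ref{main}. For $r=0,1$ we have
$r-s(r)=0$, and (\ref{lb3}) gives the claim. For $r=2,3$ we have $r-s(r)=1$,
and the claim follows because (\ref{lb3}) is then strict.
\end{proof}

\begin{corol}\label{k47}
For $4\le k\le7$ and all $n\ge k$,
$$
c(\Sigma^n_k)=k-1+\fl{\frac{n-k}2}+\fl{\frac{n-k}4}.
$$
\end{corol}

\begin{example}
Let $f=\Sigma^n_4$. For $n=4,5,\dots,16$, the values of $c(f)$ are
$$
3,\ 3,\ 4,\ 4,\ 6,\ 6,\ 7,\ 7,\ 9,\ 9,\ 10,\ 10,\ 12 .
$$
The lower bounds for $n=8$ and $n=12$ come from
\begin{align*}
\Delta^8f_0&=70-56+28-8=2\cdot17,\\
\Delta^{12}f_0&=495-792+924-792+1=-2^2\cdot41,
\end{align*}
in agreement with Proposition~\ref{periodic}. The value $6$ for $n=8$ is the
one found in \cite{BCTP}.
\end{example}

Next we determine the cost of computing only the last few digits of $|x|$.
When all digits are required, we recover the value $n-s(n)$ from \cite{BP}.

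\begin{theo}\label{modular}
Let $n\ge1$ and $K\ge0$. The multiplicative complexity of the map that sends
$x\in\F_2^n$ to the last $K+1$ binary digits of $|x|$ is
$\sum_{j=1}^K\lfloor n/2^j\rfloor$.
\end{theo}

\begin{proof}
Apply (\ref{halve}), and append the carry $y_1y_2$ to $z$ if $n$ is even.
With $\lfloor n/2\rfloor$ gates this yields the last digit of $|x|$, together
with $\lfloor n/2\rfloor$ bits whose sum is $\lfloor|x|/2\rfloor$. After $K$
such rounds, the last digit still required is the sum in $\F_2$ of the
current bits. This proves the upper bound.

For the lower bound we may assume that $2\le Q=2^K\le n$. Indeed, the case
$K=0$ is trivial, and increasing $K$ beyond $\lfloor\log_2n\rfloor$ changes
neither the complexity nor the sum. Let $n_0$ be the remainder of $n$ modulo
$Q$, and take $k=Q+n_0$. Then $r=0$ and $q=\lfloor n/Q\rfloor-1$. By
Theorem~\ref{smallr}, $c(\Sigma^n_k)=n-\lfloor n/Q\rfloor$. By
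Proposition~\ref{classical}(3), $\Sigma^n_k$ is a product of $s(n_0)+1$ of
the last $K+1$ digits of $|x|$. Hence these digits require at least
$$
n-\lfloor n/Q\rfloor-s(n_0)=\sum_{j=1}^K\lfloor n/2^j\rfloor
$$
gates.
\end{proof}

\begin{corol}\label{anydegree}
Let $f$ be any symmetric function of $n$ variables and of degree $k\ge2$.
Then
$$
\Bigl(1-\frac1Q\Bigr)n-k\le c(f)\le\Bigl(1-\frac1Q\Bigr)n+2k .
$$
\end{corol}

\begin{proof}
Since $n\ge(q+1)Q$ and $r<k$, the lower bound follows from (\ref{lb3}). The
function $f$ depends only on the last $K+1$ digits of $|x|$. By
Theorem~\ref{modular}, these cost at most $(1-1/Q)n$ gates. All monomials in
them can be formed with fewer than $2^{K+1}\le2k$ further gates.
\end{proof}

Thus, for symmetric functions of a fixed degree $k\ge2$, the ratio $c(f)/n$
tends to one of the numbers $\frac12,\frac34,\frac78,\dots$, and the limit
depends only on the number of binary digits of $k$.

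\section{Functions of large degree and the rank of the matrix
$(f(x\oplus y))$}

For $f:\F_2^n\to\F_2$, let $R(f)$ be the rank over $\F_2$ of the
$2^n\times2^n$ matrix $(f(x\oplus y))_{x,y}$. Equivalently, $R(f)$ is the
dimension of the space spanned by the translates of $f$. Spaces of partial
derivatives are a familiar source of lower bounds for restricted arithmetic
circuits, see Nisan and Wigderson \cite{NW}. We have not found the following
inequality in the literature. It places no restriction on $f$ or on the
circuit.

\begin{theo}\label{rank}
Every Boolean function $f$ satisfies $R(f)\le2^{c(f)+1}$.
\end{theo}

\begin{proof}
Take a circuit (\ref{circuit}) with $t=c(f)$ gates. Let $H=\F_2^{3t+1}$, with
coordinates $\alpha_i,\beta_i,\gamma_i$ $(i=1,\dots,t)$ and $\omega$. Let
$S\subset H$ be the set defined by
$$
\gamma_i=\alpha_i\beta_i\quad(i=1,\dots,t),\qquad\omega=1 .
$$
Regard $x\in\F_2^n$ and $z\in\F_2^t$ as independent variables. The formulas
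$\alpha_i=\ell_i$, $\beta_i=\ell_i'$, $\gamma_i=z_i$, $\omega=\ell_0$ define
an affine map into $H$, which we write as
$$
(x,z)\longmapsto Ax\oplus Cz\oplus h_0
$$
with $A,C$ linear. The map $C$ is injective because $\gamma_i=z_i$. For each
$x$, exactly one $z$ satisfies all the equations $z_i=\ell_i\ell_i'$.
Therefore
\begin{equation}\label{count}
f(x)=\#\{z\in\F_2^t:\ Ax\oplus Cz\oplus h_0\in S\}.
\end{equation}

Let $G=H/C\F_2^t$, a group of order $2^{2t+1}$, and write $\bar h$ for the
class of $h\in H$. In the commutative group algebra $\F_2[G]$, with basis
$[g]$, $g\in G$, consider the element
$$
\Phi=\sum_{h\in S}[\,\bar h\,]=\sum_{g\in G}\varphi(g)\,[g].
$$
By (\ref{count}), $f(x)=\varphi(\overline{Ax\oplus h_0})$. The matrix of
multiplication by $\Phi$ is $(\varphi(g\oplus g'))_{g,g'}$. Taking its rows
$g=\overline{Ax\oplus h_0}$ and its columns $g'=\overline{Ay}$, possibly with
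repetitions, we obtain the matrix $(f(x\oplus y))$. Hence
\begin{equation}\label{ideal}
R(f)\le\dim\Phi\,\F_2[G].
\end{equation}

The set $S$ is the Cartesian product of one point and of $t$ sets with four
elements each. Thus $\Phi=[g_0]\,\pi_1\cdots\pi_t$, where $g_0\in G$ and each
$\pi_i$ is a sum of four basis elements, not necessarily distinct. Since
$[g]^2=1$ for all $g$, and the characteristic is $2$, we have $\pi_i^2=0$.

Let $J_i=\pi_1\cdots\pi_i\,\F_2[G]$, with $J_0=\F_2[G]$. Multiplication by
$\pi_{i+1}$ is an endomorphism of $J_i$ with square zero. Its image $J_{i+1}$
therefore lies in its kernel, and $\dim J_{i+1}\le\frac12\dim J_i$. It
follows that $\dim J_t\le2^{2t+1}/2^t=2^{t+1}$. Together with (\ref{ideal}),
this proves the theorem.
\end{proof}

To estimate $R(f)$ for symmetric $f$, we use Wilson's rank formula
\cite{Wil90}.

\begin{prop}\label{wilson}
Let $0\le i\le\min\{j,n-j\}$. The rank over $\F_2$ of the inclusion matrix of
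the $i$-subsets against the $j$-subsets of an $n$-set is the sum of the
numbers
$$
\mu_l=\binom nl-\binom n{l-1}
$$
over those $l\in[0,i]$ for which $\binom{j-l}{i-l}$ is odd. Here
$\binom n{-1}=0$.
\end{prop}

\begin{lemma}\label{ranksym}
Let $f$ be a symmetric function of $n$ variables and of degree $k=n-d\ge1$.
Then
$$
R(f)\ge2^{-s(d)}\Bigl(2^n-d\binom n{\lfloor n/2\rfloor}\Bigr).
$$
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,n\}$, let $\partial_If$ be the sum of the translates
of $f$ by all vectors supported in $I$. This is the formal derivative of the
multilinear polynomial $f$ with respect to the variables in $I$. If
$|I|=i\le k$, then $\partial_If$ has degree at most $k-i$. Its part of degree
$k-i$ is the sum of the monomials $\prod_{j\in J}x_j$ with $|J|=k-i$ and
$J\cap I=\emptyset$. Filtering the span of the translates by degree, we get
$$
R(f)\ge\sum_{i=0}^kR_i,
$$
where $R_i$ is the rank over $\F_2$ of the disjointness matrix of the
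$i$-subsets against the $(k-i)$-subsets.

Transposition shows that $R_i=R_{k-i}$. For $i\le k/2$, passing to the
complement of $J$ turns this matrix into the inclusion matrix of the
$i$-subsets against the $(i+d)$-subsets. Call an integer $e\ge0$
\emph{good} if $e$ and $d$ have no binary one in a common position. By
Proposition~\ref{classical}(2), this is the case if and only if
$\binom{e+d}e$ is odd. With $i^*=\min\{i,k-i\}$, Proposition~\ref{wilson}
gives
\begin{equation}\label{ranksum}
\sum_{i=0}^kR_i=\sum_{0\le l\le k/2}\mu_l\cdot
\#\{i\in[l,k-l]:\ i^*-l\text{ is good}\}.
\end{equation}

In every initial segment of the nonnegative integers, the proportion of good
numbers is at least $2^{-s(d)}$. Indeed, replacing by zeros the digits in the
positions of the ones of $d$ maps the segment to its good elements, and this
map is at most $2^{s(d)}$-to-one. As $i$ runs through $[l,k-l]$, the number
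$i^*-l$ runs through two initial segments, one of which may be empty. All
$\mu_l$ in (\ref{ranksum}) are nonnegative, since $l\le n/2$. Therefore
$$
2^{s(d)}R(f)\ge\sum_{i=0}^k\sum_{l=0}^{i^*}\mu_l
=\sum_{0\le i\le k/2}\binom ni+\sum_{k/2<i\le k}\binom n{i+d}.
$$
The right-hand side is the sum of all but $d$ of the binomial coefficients
$\binom n0,\dots,\binom nn$, and the lemma follows.
\end{proof}

\begin{theo}\label{largek}
Let $2\le k\le n$, $d=n-k$, and assume that $n\ge3d^2$. Then every symmetric
function $f$ of $n$ variables and of degree $k$ satisfies
$c(f)\ge n-1-s(d)$. Furthermore,
$$
c(\Sigma^n_k)=U(n,k)=n-1-s(d).
$$
\end{theo}

\begin{proof}
The standard estimate
$\binom n{\lfloor n/2\rfloor}\le2^n\sqrt{2/(\pi n)}$ gives
$$
d\binom n{\lfloor n/2\rfloor}\le2^n\sqrt{\frac2{3\pi}}<2^{n-1}.
$$
By Theorem~\ref{rank} and Lemma~\ref{ranksym}, we obtain
$2^{c(f)+1}>2^{n-1-s(d)}$. Since the exponents are integers, this is the
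first assertion.

We have $k\ge3d^2-d\ge2d$, so that $Q>k/2\ge d$. Hence $q=0$, $r=d$ and
$U(n,k)=n-1-s(d)$. The upper bound of Theorem~\ref{main} completes the proof.
\end{proof}

\begin{corol}\label{nminus4}
For $n\ge48$ we have $c(\Sigma^n_{n-4})=n-2$.
\end{corol}

\begin{example}
The corollary does not follow from Lemma~\ref{diffbound}. Let $n=2^u+3$ with
$u\ge6$, let $k=n-4=2^u-1$, and let $f=\Sigma^n_k$. For $w\le n$ we have
$f_w=1$ only if $w=k$, so that $\Delta^mf_0=\pm\binom mk$. For
$m=n-3,\dots,n$ these numbers have the valuations $u,\,u-1,\,u,\,u-2$. If
$m\ge n-3$ and $m+h\le n$, then $\Delta^mf_h=\Delta^m(1+\Delta)^hf_0$ is an
integer combination of them, and so has valuation at least $4$. For
$m\le n-4$, the right-hand sides of (\ref{lb1}) and (\ref{lb2}) are at most
$n-4$ in any case. Thus Lemma~\ref{diffbound} gives no more than $n-4$,
whereas $c(f)=n-2$.
\end{example}

\section{Threshold functions and the complexity of majority}

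For threshold and counting functions it is convenient to use two parameters
that play symmetric roles. For integers $a,b\ge0$, let
$$
T(a,b)=T^{a+b+1}_{a+1},\qquad E(a,b)=E^{a+b}_a,
$$
the latter being defined for $a+b\ge1$. Let $\sigma(a,b)$ be the number of
positions in which the binary expansions of $a$ and $b$ both have a one, and
let
$$
\kappa(a,b)=\nu_2\binom{a+b}a=s(a)+s(b)-s(a+b).
$$
Every common one produces a carry, so that $\sigma(a,b)\le\kappa(a,b)$.

\begin{theo}\label{threshold}
We have
\begin{align}
a+b-\kappa(a,b)&\le c(T(a,b))\le a+b-\sigma(a,b),\label{Tab}\\
a+b-1-\kappa(a,b)&\le c(E(a,b))\le a+b-1-\sigma(a,b).\label{Eab}
\end{align}
In particular, these bounds are exact if, in the binary addition of $a$ and
$b$, a carry leaves only those positions in which both numbers have a one.
\end{theo}

\begin{proof}
For $f=T(a,b)$ we have $\Delta^{a+b+1}f_0=\pm\binom{a+b}a$, and for
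$f=E(a,b)$ we have $\Delta^{a+b}f_0=\pm\binom{a+b}a$. So the lower bounds
follow from (\ref{lb1}). This is the argument used in \cite{CP} for the
majority function.

For the upper bounds we use induction on $a+b$. Put
$V(a,b)=a+b-\sigma(a,b)$. The function $T(0,0)$ is linear, and $V(0,0)=0$.
The functions $E(1,0)$, $E(0,1)$, $E(1,1)$ are affine, and $V=1$ for these
three pairs. In all other cases let
$$
a'=\lfloor a/2\rfloor,\quad b'=\lfloor b/2\rfloor,\quad m=a'+b',\quad
T'=T(a',b'),\quad E'=E(a',b').
$$
The difference $V(a,b)-V(a',b')$ is $m$ if $a$ and $b$ are even, and $m+1$
otherwise. We show that this number of gates reduces $T(a,b)$ to $T'$, and
likewise $E(a,b)$ to $E'$. Each reduction begins by applying (\ref{halve}) to
the input.

\medskip\noindent
\textsc{Case 1}: $a$ and $b$ are even. The function $T(a,b)$ has $2m+1$
inputs, and (\ref{halve}) takes $m$ gates. The condition $2|z|+y_1>2a'$ is
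equivalent to $|z|+y_1>a'$. Hence $T(a,b)=T'(z,y_1)$.

The function $E(a,b)$ has $2m$ inputs, and (\ref{halve}) takes $m-1$ gates.
We have $|x|=2a'$ if and only if $y_1=y_2$ and $|z|+y_1=a'$. Hence
$E(a,b)=(1\oplus y_1\oplus y_2)E'(z,y_1)$, with one more gate.

\medskip\noindent
\textsc{Case 2}: $a+b$ is odd. The function $T(a,b)$ has $2m+2$ inputs, and
(\ref{halve}) takes $m$ gates. For even $a$, the condition $2|z|+|y|>2a'$ is
equivalent to $|z|+\max\{y_1,y_2\}>a'$. For odd $a$, the condition
$2|z|+|y|>2a'+1$ is equivalent to $|z|+y_1y_2>a'$. Hence
$$
T(a,b)=\begin{cases}T'(z,\,y_1\oplus y_2\oplus y_1y_2)&\text{for $a$ even,}\\
T'(z,\,y_1y_2)&\text{for $a$ odd,}\end{cases}
$$
with one more gate.

The function $E(a,b)$ has $2m+1$ inputs, and (\ref{halve}) takes $m$ gates.
It equals $(1\oplus y_1)E'(z)$ for even $a$, and $y_1E'(z)$ for odd $a$.
Again one more gate is needed.

\medskip\noindent
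\textsc{Case 3}: $a$ and $b$ are odd. The function $T(a,b)$ has $2m+3$
inputs, and (\ref{halve}) takes $m+1$ gates. The condition
$2|z|+y_1>2a'+1$ is equivalent to $|z|>a'$. Hence $T(a,b)=T'(z)$.

The function $E(a,b)$ has $2m+2$ inputs, and (\ref{halve}) takes $m$ gates.
We have $E(a,b)=(y_1\oplus y_2)E'(z)$, with one more gate.
\end{proof}

\begin{corol}\label{majority}
For all positive integers $n$ and $h$,
$$
c(\MAJ_n)=n-s(n),\qquad c(E^{2h}_h)=2h-1-s(h).
$$
\end{corol}

\begin{proof}
We have $\sigma(h,h)=\kappa(h,h)=s(h)$ for all $h\ge0$. By (\ref{Eab}), this
gives the second formula. If $n=2h+1$, then $\MAJ_n=T(h,h)$, and (\ref{Tab})
gives $c(\MAJ_n)=2h-s(h)=n-s(n)$.

If $n=2h$, then $\MAJ_n=T(h-1,h)$. The numbers $h-1$ and $h$ share all ones
of $h$ except the lowest, and $\binom{2h-1}h=\frac12\binom{2h}h$. Thus
$\sigma(h-1,h)=\kappa(h-1,h)=s(h)-1$. By (\ref{Tab}),
$c(\MAJ_n)=2h-s(h)=n-s(n)$.
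\end{proof}

\end{document}
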